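\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Hecke's indefinite theta series by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In \cite{P1} Polishchuk studied the series
$$\Th_{Q,f}=\sum_{m\ge 0,\,n\ge 0}f(m,n)q^{Q(m,n)}-\sum_{m<0,\,n<0}f(m,n)q^{Q(m,n)}$$
attached to an indefinite binary form $Q$ and a doubly periodic function $f$.
Assuming that all row and column sums of the array $f(m,n)q^{Q(m,n)}$ vanish, he
proved that these series are modular of weight $1$ and span the same space as
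the indefinite theta series of Hecke \cite{He}. Special cases had appeared in
\cite{KP} and \cite{P2}. The proof in \cite{P1} decomposes $f$ according to the
orbits of a finite dihedral group, dissects and reassembles cones once for each
of the two inclusions, and then quotes Hecke's theorem for the modularity.

Here we obtain both inclusions from a single identity, \eqref{key} below, which
is proved by summing a telescoping series. Finite dihedral groups, fundamental
domains and the bookkeeping of boundary rays are not needed. This argument,
given in Section~\ref{spans}, replaces the whole proof in \cite{P1}. We do not
have to quote Hecke's theorem either: the same computation, with a Gaussian
integral in place of a step function, leads to the classical proof of that
theorem, which we include in Section~\ref{modularity}. The ideas taken from
earlier work are listed in Section~\ref{credits}.

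\section{Main result}

\subsection{Hecke's series}\label{hecke}

We write $e(z)=\exp(2\pi iz)$ and $q=e(\tau)$, with $\tau$ in the upper
half-plane. The symbol $[P]$ equals $1$ if the statement $P$ is true and $0$ if
it is false.

Let $K\subset\R$ be a real quadratic field with conjugation $x\mapsto x'$, and
let $d>0$ be rational. Put $s(x)=\frac12(\sgn x+\sgn x')$. Thus $s$ is $1$ on
totally positive elements, $-1$ on totally negative ones, and $0$ elsewhere. Let
$\La+\mu$ be a coset of a lattice in $K$ on which $dxx'$ is integral. The
totally positive units preserving this coset form an infinite cyclic group $G$,
and Hecke's series is
$$\Th_{\La,\mu}=\sum_{x\in(\La+\mu)/G}s(x)q^{dxx'}.$$
(The algebra $K=\Q\oplus\Q$ is also mentioned in \cite{P1}. We show in
Section~\ref{split} that it has to be left out.)

Call a function $\phi$ on $K$ \emph{periodic} if it is a finite linear
combination of characteristic functions $\delta_{\La+\mu}$ of cosets of
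lattices. If such a $\phi$ is invariant under a totally positive unit $\eps>1$,
set
$$H(\phi,\eps)=\sum_{x\in K/\eps^{\Z}}\phi(x)s(x)q^{dxx'}.$$
This is linear in $\phi$, and $H(\phi,\eps^k)=kH(\phi,\eps)$ for $k\ge1$. In
particular, for $\eps\in G$ the series $H(\delta_{\La+\mu},\eps)$ is a positive
integer multiple of $\Th_{\La,\mu}$.

We will use the following observation twice. For $x\in K^*$ the function
$u_x(t)=e^tx-e^{-t}x'$ tends to $\sgn(x)\infty$ as $t\to+\infty$ and to
$-\sgn(x')\infty$ as $t\to-\infty$. Hence, for any function $E$ on $\R$ with
limits $0$ at $-\infty$ and $1$ at $+\infty$,
\begin{equation}\label{ends}
E(u_x(t))\Big|_{t=-\infty}^{t=+\infty}=[x>0]-[x'<0]=s(x).
\end{equation}

\subsection{Statement of the theorem}

{\it
Let $Q(m,n)=am^2+2bmn+cn^2$, where $a,b,c$ are positive rational numbers with
$b^2>ac$. Let $f$ be a complex-valued function on $\Z^2$, periodic in each
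variable, such that $Q$ is integral on its support. Suppose that the sum of
$f(m,n)q^{Q(m,n)}$ over each horizontal and each vertical line of $\Z^2$ is
zero. Then $\Th_{Q,f}$ is a modular form of weight $1$, and indeed a cusp form,
for some group $\Ga_1(N)$.

As $Q$ and $f$ vary, the series $\Th_{Q,f}$ span the same space as Hecke's
series of all real quadratic fields.
}

\subsection{Proof of the equality of spans}\label{spans}

\emph{Coordinates.} Let $\om>\om'>0$ be the two numbers
$(b\pm\sqrt{b^2-ac})/a$, and put
$$x=m+n\om,\qquad x'=m+n\om',\qquad \eps=\om/\om'>1.$$
Then $Q=axx'$. The involutions $A(m,n)=(-m-\frac{2b}{a}n,\,n)$ and
$B(m,n)=(m,\,-n-\frac{2b}{c}m)$ of $\Q^2$ preserve $Q$, and in the new
coordinates
$$A(x,x')=(-x',-x),\quad B(x,x')=(-\eps x',-\eps^{-1}x),\quad
BA(x,x')=(\eps x,\eps^{-1}x').$$
Extend $f$ by zero to $\Q^2$. On the horizontal line through $v$, the form $Q$
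takes the value $Q(v)$ only at $v$ and $Av$. The same holds for the vertical
line, with $B$ in place of $A$. So the hypothesis on the line sums is equivalent
to
\begin{equation}\label{odd}
f\circ A=f\circ B=-f.
\end{equation}
If $f\ne0$, its periods form a sublattice of $\Z^2$, which by \eqref{odd} is
stable under $BA$. The eigenvalues $\eps^{\pm1}$ of $BA$ are then algebraic
integers, and as $\eps>1$ they are irrational. We may therefore assume that
$K=\Q(\om)$ is a real quadratic field and that $\eps$ is a totally positive
unit. We identify $\Q^2$ with $K$ by means of $x$ and take $d=a$. Now $x'$ is
the conjugate of $x$, and $BA$ is multiplication by $\eps$.

\medskip
\emph{The identity.} We claim that for every $\eps$-invariant periodic function
$\phi$ on $K$,
\begin{equation}\label{key}
\Th_{Q,\,\phi-\phi\circ B}=H(\phi,\eps).
\end{equation}
The left side is the sum over $K$ of $(\phi-\phi\circ B)\,w\,q^Q$, where
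$$w=[n\ge0]-[m<0].$$
Since $Q\ge am^2+cn^2$ wherever $w\neq0$, the sums involving $\phi$ and
$\phi\circ B$ converge absolutely, and we can substitute $Bx$ for $x$ in the
second. This gives
$$\Th_{Q,\,\phi-\phi\circ B}=\sum_{x\in K}\phi(x)\bigl(w(x)-w(Bx)\bigr)q^{Q(x)}.$$
The terms $[m<0]$ cancel, because $B$ does not change $m$. The term $[n\ge0]$
equals $h(x):=[x\ge x']$, and $h(Bx)=[\eps^{-1}x\ge\eps x']=h(\eps^{-1}x)$. Thus
$$w(x)-w(Bx)=h(x)-h(\eps^{-1}x),$$
which vanishes at $x=0$. On the $\eps^{\Z}$-orbit of any $x\ne0$ the factor
$\phi\,q^Q$ is constant, while the remaining factor telescopes:
$$\sum_{k\in\Z}\bigl(h(\eps^kx)-h(\eps^{k-1}x)\bigr)=s(x).$$
Indeed, $h(\eps^kx)=[u_x(k\log\eps)\ge0]$, so this is \eqref{ends} with
$E(u)=[u\ge0]$. Summing over the orbits gives \eqref{key}.

\medskip
\emph{The two inclusions.} Given $f\neq0$ satisfying \eqref{odd}, apply
\eqref{key} to $\phi=f/2$. The support of $f$ consists of finitely many cosets
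$\La+\mu_j$ of its lattice of periods, and some power $\eps^k$ with $k\ge1$
preserves each of them. Hence
$$2k\,\Th_{Q,f}=H(f,\eps^k)=\sum_j f(\mu_j)\,H(\delta_{\La+\mu_j},\eps^k)$$
is a linear combination of Hecke's series.

Given a series $\Th_{\La,\mu}$, let $\eps>1$ generate $G$. Multiplying
$\La+\mu$ by a positive integer $M$ and dividing $d$ by $M^2$ does not change
the series, so we may assume that $\La+\mu\subset\Z[\eps]$. Take $\om=1+\eps$
and $Q(m,n)=d(m+n\om)(m+n\om')$. This form is of the required type,
$\om/\om'=\eps$, and $\Z^2$ is identified with $\Z[\eps]$, which is stable under
$B$. The function $\phi=\delta_{\La+\mu}$ is invariant under $BA$, that is,
$\phi\circ B=\phi\circ A$. So
$$f=\phi-\phi\circ B=\phi-\phi\circ A$$
satisfies \eqref{odd}. It is periodic and supported in $\Z^2$, and $Q$ is
integral on its support. By \eqref{key} we have $\Th_{Q,f}=\Th_{\La,\mu}$.
\qed

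\subsection{Proof of modularity}\label{modularity}

It remains to treat $\Th_{\La,\mu}$. Put $Q(x)=dxx'$ and
$\lan x,z\ran=d(xz'+x'z)$. Choose an integer $M>0$ such that $Q$ is integral on
$L=M\La$ and $\La+\mu$ lies in the dual lattice $L^*$. Let $\Delta=L^*/L$, and
choose $\eps>1$ in $G$ acting trivially on this finite group. For
$\nu\in\Delta$ put $H_\nu=H(\delta_\nu,\eps)$. Up to a constant factor,
$\Th_{\La,\mu}$ is a sum of series $H_\nu$ with $Q(\nu)\subset\Z$. Clearly
\begin{equation}\label{T}
H_\nu(\tau+1)=e(Q(\nu))H_\nu(\tau).
\end{equation}

Embed $K$ in $\R^2$ by $x\mapsto(\xi,\xi')=\sqrt d\,(x,x')$. Then $Q=\xi\xi'$,
and $L$ has covolume $|\Delta|^{1/2}$. For $y>0$ and $t\in\R$ let
$$g_{y,t}(\xi,\xi')=\sqrt y\,(e^t\xi+e^{-t}\xi')
\exp\bigl(-\pi y(e^{2t}\xi^2+e^{-2t}\xi'^2)\bigr).$$
For $x\in K^*$ and $u=\sqrt{dy}\,u_x(t)$ we have
$g_{y,t}(x)\,dt=e^{-2\pi yQ(x)}e^{-\pi u^2}du$. So \eqref{ends}, with $E$ a
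Gaussian distribution function, gives
$$\int_{\R}g_{y,t}(x)\,dt=s(x)e^{-2\pi yQ(x)}.$$
Since $g_{y,t}(\eps x)=g_{y,t+\log\eps}(x)$ and $g_{y,t}(0)=0$, it follows that
\begin{equation}\label{int}
H_\nu(iy)=\int_0^{\log\eps}\sum_{x\in\nu}g_{y,t}(x)\,dt.
\end{equation}
The interchange of sum and integral is justified because
$\sum_{x\in\nu}|g_{y,t}(x)|$ is bounded for $0\le t\le\log\eps$.

Define $\widehat g(z)=\int_{\R^2}g(v)e(\lan v,z\ran)\,dv$. The function
$g_{1,0}=(\xi+\xi')e^{-\pi(\xi^2+\xi'^2)}$ has Fourier transform $ig_{1,0}$. The
map $(\xi,\xi')\mapsto(e^t\xi,e^{-t}\xi')$ preserves both the pairing and the
measure, so a change of variables gives $\widehat g_{1/y,t}=iy\,g_{y,t}$. Poisson
summation inside the integral \eqref{int} for $H_\nu(i/y)$ now yields
\begin{equation}\label{S}
H_\nu(-1/\tau)=\frac{\tau}{|\Delta|^{1/2}}
\sum_{\lambda\in\Delta}e(-\lan\nu,\lambda\ran)H_\lambda(\tau)
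\end{equation}
for $\tau=iy$, and hence for all $\tau$ by analytic continuation.

We conclude as for a definite lattice, using a standard fact about the finite
matrices in \eqref{T} and \eqref{S}. \emph{If $L$ is an even lattice of
signature $(1,1)$ and $N$ is a positive integer with $NQ(L^*)\subset\Z$, then}
$$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto
\operatorname{diag}\bigl(e(Q(\nu))\bigr),\qquad
\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto
|\Delta|^{-1/2}\bigl(e(-\lan\nu,\lambda\ran)\bigr)_{\nu,\lambda}$$
\emph{defines a representation $\rho$ of $\SL_2(\Z)$ which is trivial on
$\Ga(N)$.} (See \cite[Theorem 4.7]{Sch} and \cite[Section 3]{MS}, where the
complex conjugate representation is used.)

By \eqref{T} and \eqref{S}, the vector $(H_\nu)$ transforms under $\SL_2(\Z)$
with weight $1$ and representation $\rho$. Its components involve only positive
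powers of $q$, so they are cusp forms for $\Ga(N)$. Those with $Q(\nu)\subset\Z$
are also invariant under $\tau\mapsto\tau+1$, so they are cusp forms for
$\Ga_1(N)$. The same is then true of $\Th_{\La,\mu}$ and, for a suitable $N$, of
every $\Th_{Q,f}$.
\qed

\section{Remarks and examples}

\subsection{The split algebra}\label{split}

The definition of Hecke's series in \cite{P1} allows $K=\Q\oplus\Q$, but the
proof there requires $G$ to be infinite cyclic, and for this algebra $G$ is
trivial. Forms $Q$ that split over $\Q$ are covered by our theorem: we saw that
for them the hypotheses force $f=0$. The equality of spans, however, would be
false if Hecke's series for $\Q\oplus\Q$ were admitted.

To see this, take $\La=3\Z\oplus3\Z$, $\mu=(1,1)$ and $d=1$. The corresponding
series is
$$\sum_{j>0,\ j\equiv1\ (3)}\Bigl(\sum_{m\mid j}\chi(m)\Bigr)q^j,$$
where $\chi$ is the nontrivial character modulo $3$. The inner sum is
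multiplicative in $j$ and nonnegative at prime powers. So all coefficients are
nonnegative, and the series is at least $q$ for $0<q<1$. By \eqref{S}, on the
other hand, every $\Th_{Q,f}(iy)$ tends to $0$ as $y\to0$.

\subsection{Relation to earlier work}\label{credits}

The reformulation \eqref{odd}, the use of an invariant lattice to get
integrality, and the passage from a coset to the function $\phi-\phi\circ B$ are
all due to Polishchuk \cite{P1}. Reflection groups had been used by Kac and
Peterson \cite{KP} to recognize the string functions of $A_1^{(1)}$ in terms of
Hecke's series. Describing a cone by a difference of two step functions is a
familiar device from the work of G\"ottsche--Zagier \cite{GZ} and Zwegers
\cite{Z}, and so is replacing the steps by error functions \cite{Z}. Zwegers'
theory of modular completions offers another route to modularity, through the
vanishing of the nonholomorphic terms. Those completions are integrals of a
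theta kernel along a geodesic; see \cite{Ku}.

Section~\ref{modularity} makes no claim to novelty. It is Hecke's construction
\cite{He} in its usual modern form, as an integral of a theta kernel (compare
\cite{CL}). The contribution of this note is the telescoping proof of
\eqref{key} and the deduction of both inclusions from it.

\subsection{An example}

Let $Q=(m^2+4mn+n^2)/6$. Put $f(m,n)=(-1)^{(m-n)/6}$ if
$m\equiv n\equiv1\pmod 6$, and $f(m,n)=0$ otherwise. Here $A(m,n)=(-m-4n,n)$ and
$B(m,n)=(m,-n-4m)$, and \eqref{odd} holds. We have $\om=2+\sqrt3$ and
$\eps=7+4\sqrt3$. The set on which $f=1$ is the coset $\La+\mu$, where
$\mu=3+\sqrt3$ and $\La=12\Z+6\mu\Z$. The fundamental unit $\om$ does not
preserve this coset, so $G$ is generated by $\eps=\om^2$. Applying \eqref{key}
to $\phi=\delta_{\La+\mu}$, with $d=1/6$, we get
$$\Th_{Q,f}=\Th_{\La,\mu}=q-2q^{13}-q^{25}+2q^{37}+\cdots.$$
By formula (5.19) of \cite{KP}, this series is $\eta(12\tau)^2$.

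\begin{thebibliography}{Sch}

\bibitem[CL]{CL} P.~Charollois and Y.~Li, \emph{Harmonic Maass forms associated
to real quadratic fields}, arXiv:1612.03351.

\bibitem[GZ]{GZ} L.~G\"ottsche and D.~Zagier, \emph{Jacobi forms and the
structure of Donaldson invariants for $4$-manifolds with $b_+=1$}, Selecta Math.
(N.S.) 4 (1998), 69--115.

\bibitem[He]{He} E.~Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen},
Math. Ann. 97 (1927), 210--242.

\bibitem[KP]{KP} V.~Kac and D.~Peterson, \emph{Infinite-dimensional Lie
algebras, theta functions and modular forms}, Adv. Math. 53 (1984), 125--264.

\bibitem[Ku]{Ku} S.~Kudla, \emph{Theta integrals and generalized error
functions}, arXiv:1608.03534.

\bibitem[MS]{MS} M.~K.-H.~M\"uller and N.~R.~Scheithauer, \emph{The invariants
of the Weil representation of $\SL_2(\Z)$}, arXiv:2208.01921.

\bibitem[P1]{P1} A.~Polishchuk, \emph{A new look at Hecke's indefinite theta
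series}, arXiv:math/0012005.

\bibitem[P2]{P2} A.~Polishchuk, \emph{Indefinite theta series of signature
$(1,1)$ from the point of view of homological mirror symmetry},
arXiv:math/0003076.

\bibitem[Sch]{Sch} N.~R.~Scheithauer, \emph{The Weil representation of
$\SL_2(\Z)$ and some applications}, Int. Math. Res. Not. 2009, no.~8,
1488--1545.

\bibitem[Z]{Z} S.~Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht,
2002, arXiv:0807.4834.

\end{thebibliography}

\end{document}
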